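# ASYMPTOTIC EQUIVALENCE OF TIME-VARYING GARCH PROCESSES AND GAUSSIAN WHITE NOISE

Claude

*Autonomous unpublished manuscript*

A time-varying GARCH($p,q$) process whose parameter curves are Hölder continuous of order $\beta>1/2$ is shown to be globally asymptotically equivalent, in Le Cam's sense, to a signal in Gaussian white noise. The signal is the image of the parameter curve under an isometric embedding of the Fisher metric. The approximating processes need only be strictly stationary and may have infinite variance. Under a skewness condition, met by Gaussian innovations, the Le Cam distance is $N^{-(2\beta-1)/(4\beta+2)+o(1)}$ for $1/2<\beta\le1$, and for $\beta\le1/2$ no Gaussian regression on a transform of the curve is equivalent to the process. The exact minimax constant for uniform estimation and the optimal rate for testing stationarity follow.

**1. Introduction.** Volatility models are often fitted to records too long for constant parameters to be credible. Dahlhaus and Subba Rao [8] therefore let the ARCH coefficients be smooth functions of rescaled time and proved asymptotic normality of a local quasi-likelihood estimator. They raised the questions of optimal smoothing, of testing constancy and of the extension to GARCH models. Much is now known about particular procedures, including least squares estimators [11], tests of parameter stability [23] and simultaneous confidence bands [16]; see [7] for a general framework. It is a different question how well any procedure can do. For independent data it is answered, for all bounded losses at once, by equivalence with Gaussian white noise [4, 19]. In particular, Grama and Nussbaum [13] treated independent observations driven by one real curve of smoothness $\beta>1/2$. The closest results for dependent data known to us are a local equivalence for stationary nonparametric autoregression with $\beta>5/2$, due to Grama and Neumann [12], and the equivalence for Gaussian locally stationary processes of Butucea, Meister and Rohde [6]. Neither covers conditional heteroscedasticity.

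In this paper we prove that observing $N$ values of a time-varying GARCH (tvGARCH) process with parameter curve $\theta$ is asymptotically the same as observing
$$dY(u)=\Phi(\theta(u))\,du+N^{-1/2}\,dW(u),\qquad 0\le u\le1.\tag{1}$$
Here $W$ is a multivariate standard Brownian motion and $\Phi$ is a fixed smooth map. We also determine the smoothness threshold and the exponent of the approximation error.

Section 2 introduces the model and its stationary approximation. Section 3 states the equivalence, its converse and two statistical consequences.

In Section 4 we construct a Gaussian coupling for weighted sums of dependent random vectors. It replaces the functional Hungarian construction of [14], which is for independent real variables. In Section 5 the equivalence is proved block by block, with each block localized by the Gaussian data that precede it. This avoids splitting a dependent sample.

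The Appendix contains the estimates for the volatility recursion and the proofs of the converse and the corollaries.

**2. The time-varying GARCH process.** Let $p\ge1$, $q\ge0$ and $d=p+q+1$. For a curve $\theta=(a_0,\dots,a_p,b_1,\dots,b_q)$ on $[0,1]$ with positive coordinates, we observe
$$X_t=v_t(\theta)^{1/2}Z_t,\qquad v_t(\theta)=a_0\Big(\frac tN\Big)+\sum_{i=1}^pa_i\Big(\frac tN\Big)X_{t-i}^2+\sum_{j=1}^qb_j\Big(\frac tN\Big)v_{t-j}(\theta)\tag{2}$$
for $1\le t\le N$, where $X_t=v_t=0$ for $t\le0$. The case $q=0$ is the tvARCH($p$) process of [8]. We regard $v_t(\theta)$ as a function of the past observations, so it can be evaluated at any curve. A point $\vartheta\in\mathbb R^d$ is identified with the constant curve. Put
$$\eta_t=\tfrac12\log v_t,\qquad D_t(\vartheta)=\nabla\eta_t(\vartheta).$$

The state $\mathbf S_t=(X_t^2,\dots,X_{t-p+1}^2,v_t,\dots,v_{t-q+1})^T$ satisfies $\mathbf S_t=\mathbf A_t\mathbf S_{t-1}+\mathbf B_t$. The entries of $\mathbf A_t$ and $\mathbf B_t$ are nonnegative and depend only on $Z_t^2$ and, increasingly, on $\theta(t/N)$. Let $\mathcal U$ be the set of $\vartheta\in(0,\infty)^d$ for which the top Lyapunov exponent of $\{\mathbf A_t\}$ is negative and the polynomials $\mathcal A(z)=\sum_{i\ge1}a_iz^i$ and $\mathcal B(z)=1-\sum b_jz^j$ are coprime. These are the usual conditions for strict stationarity [3] and identifiability [1].

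ASSUMPTION 1. (i) The $Z_t$, $t\in\mathbb Z$, are independent with a known common density $f$, which is positive and $C^3$ away from zero. Put
$$\ell(z,y)=\log\{e^{-y}f(e^{-y}z)\},\qquad M(z)=\big|\log|z|\big|+\max_{1\le j\le3}\sup_{|y|\le1}|\partial_y^j\ell(z,y)|.$$
For some $\kappa>0$ we have $\mathbb E|Z_0|^\kappa+\mathbb E\exp\{M(Z_0)^\kappa\}<\infty$.

(ii) $\Theta\subset\mathcal U$ is compact with nonempty interior, $R>0$ and $0<\beta\le1$. The unknown curve belongs to
$$\mathcal H=\{\theta:[0,1]\to\Theta\ :\ |\theta(u)-\theta(u')|\le R|u-u'|^\beta\}.$$

Part (i) holds for the Gaussian and all Student densities. Let $\psi=\partial_y\ell(\cdot,0)$ and $\psi_2=\partial_y^2\ell(\cdot,0)$. On each half-line the density of $\log|Z_0|$ has two integrable derivatives. Hence
$$\mathbb E\psi(Z_0)=0,\qquad \mathbb E(\psi_2+\psi^2)(Z_0)=0,\qquad J:=\mathbb E\psi(Z_0)^2>0.$$

Let $\tilde X_t(\vartheta)$ be the stationary GARCH process with parameter $\vartheta$ and innovations $Z_t$. Applying the volatility recursion with parameter $\vartheta'$ to its whole past gives $\tilde v_t(\vartheta',\vartheta)$. Put $\tilde\eta_t=\frac12\log\tilde v_t$. The Fisher information is
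$$\Sigma(\vartheta)=J\,\mathbb E\tilde D_0(\vartheta)\tilde D_0(\vartheta)^T,\qquad\tilde D_t(\vartheta)=\nabla_{\vartheta'}\tilde\eta_t(\vartheta',\vartheta)\big|_{\vartheta'=\vartheta}.$$

Write $P_\theta$ for the law of (2). We also need the law $P_{\theta,s,\vartheta}$ under which $X_t=e^{\eta_t(\theta)}Z_t$ for $t\le s$ and $X_t=e^{\eta_t(\vartheta)}Z_t$ for $t>s$. It equals $P_\theta$ when $s=N$ and $P_\vartheta$ when $s=0$.

Throughout, $N$ is large and the constants $C<\infty$ and $\rho<1$ may change from line to line. We write $V\prec a$, or $V=O_\prec(a)$, if for every $c>0$ there is a $C$ such that
$$\mathbb P(|V|>a\log^CN)\le\exp(-\log^cN)$$
for large $N$, uniformly in all other arguments. Polynomially many such bounds hold simultaneously.

PROPOSITION 1. *Suppose Assumption 1 holds.*

(i) *$\mathcal U$ is open, and $\Sigma$ is $C^\infty$ and positive definite on $\mathcal U$.*

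(ii) *Under $P_{\theta,s,\vartheta}$, uniformly in $\theta\in\mathcal H$, $\vartheta\in\Theta$ and $s,t\le N$, we have $D_t(\vartheta)\prec1$, $\|D_t(\vartheta)\|_4\le C$ and*
$$\eta_t(\theta)-\eta_t(\vartheta)-D_t(\vartheta)^T\{\theta(t/N)-\vartheta\}\prec|\theta(t/N)-\vartheta|^2+N^{-\beta}.$$

(iii) *Under the same laws, $\|D_t(\vartheta)-\tilde D_t(\vartheta)\|_2\le C\rho^{t-s}$ for $t>s$.*

(iv) *For $n\le N$ there is a $\Theta$-valued estimator $\check\vartheta(X_1,\dots,X_n)$ with $\check\vartheta-\vartheta\prec n^{-1/2}$ under $P_\vartheta$, uniformly in $\vartheta\in\Theta$.*

The proof is in Appendix A.2.

**3. Asymptotic equivalence.** By Proposition 1(i), $(\mathcal U,\Sigma)$ is a smooth Riemannian manifold. Nash's theorem [18] states that every such manifold has a smooth isometric embedding in a Euclidean space. We fix one, that is, a smooth injective map $\Phi:\mathcal U\to\mathbb R^{d'}$ with
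$$\nabla\Phi(\vartheta)^T\nabla\Phi(\vartheta)=\Sigma(\vartheta).\tag{3}$$
It is bi-Lipschitz on compact sets.

Let $Q_\theta$ be the law of (1), and put $\mathcal E_N=\{P_\theta:\theta\in\mathcal H\}$ and $\mathcal G_N=\{Q_\theta:\theta\in\mathcal H\}$. The Le Cam distance $\Delta$ between two experiments is the infimum of those $\epsilon$ for which each can be mapped to the other by a Markov kernel free of $\theta$, with total variation error at most $\epsilon$ for all $\theta$. Minimax risks for losses in $[0,1]$ differ by at most $\Delta$.

THEOREM 1. *Suppose Assumption 1 holds with $1/2<\beta\le1$. Then, for some $C$,*
$$\Delta(\mathcal E_N,\mathcal G_N)\le N^{-(2\beta-1)/(4\beta+2)}\log^CN.$$

The converse applies to every choice of signal.

THEOREM 2. *Suppose Assumption 1 holds and $\mathbb E\psi(Z_0)^3\ne0$. Let $\Phi_N$ be arbitrary bounded measurable maps from $\Theta$ into Euclidean spaces. Let $\mathcal G_N'$ be either (1) with $\Phi_N$ in place of $\Phi$, or the regression*
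$$Y_t=\Phi_N(\theta(t/N))+\varepsilon_t,\qquad1\le t\le N,\tag{4}$$
*with independent standard Gaussian errors.*

(i) *If $1/2<\beta\le1$, then $\Delta(\mathcal E_N,\mathcal G_N')\ge N^{-(2\beta-1)/(4\beta+2)-o(1)}$.*

(ii) *If $\beta\le1/2$, then $\liminf_N\Delta(\mathcal E_N,\mathcal G_N')>0$.*

REMARK 1. (i) For Gaussian innovations $\psi(z)=z^2-1$, whose third moment is $8$. For Student $t_\nu$ innovations $\psi(Z_0)$ is an affine function of a Beta$(1/2,\nu/2)$ variable, so Theorem 2 applies unless $\nu=1$.

(ii) Theorem 1 also holds for (4) with $\Phi_N=\Phi$. Indeed, replacing $\theta$ by a step function changes $Q_\theta$ by $O(N^{1/2-\beta})$, after which the increments of $Y$ are sufficient. Equivalence passes to subsets of $\mathcal H$, and hence to smoother curves.

(iii) Comparing the constant curves $\vartheta$ and $\vartheta+h/\sqrt N$ shows that any smooth $\Phi$ giving equivalence satisfies (3) in the interior of $\Theta$. A variance-stabilizing map with $d'=d$, like the scalar one in [13], can therefore exist only where the metric is flat.

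(iv) The proof of Theorem 1 uses (2) only through Proposition 1. It applies to any conditional scale model $X_t=e^{\eta_t(\theta)}Z_t$ with those four properties.

We give two consequences. Let $d_F$ be the Riemannian distance of $(\mathcal U,\Sigma)$.

COROLLARY 1. *Under the assumptions of Theorem 1, let $\mathcal H_F$ consist of the curves in $\Theta$ with $d_F(\theta(u),\theta(u'))\le R|u-u'|^\beta$. Let $I\subset(0,1)$ be a nondegenerate compact interval and put*
$$e_N=\Big(R^{1/\beta}\,\frac{\beta+1}{2\beta^2}\,\frac{\log N}N\Big)^{\beta/(2\beta+1)}.$$
*Then*
$$\inf_{\hat\theta}\sup_{\theta\in\mathcal H_F}P_\theta\Big(\sup_{u\in I}d_F(\hat\theta(u),\theta(u))>xe_N\Big)\longrightarrow\begin{cases}0,&x>1,\\1,&0<x<1.\end{cases}$$

Thus, in the Fisher distance, the exact constant is that of Korostelev [17] and Donoho [9], whatever $p$, $q$ and $f$ may be.

COROLLARY 2. *Let $f$ and $\Theta$ be as in Assumption 1. Consider the curves in $\Theta$ whose Hölder norm of order $\alpha>1/2$ is at most $R>\max_\Theta|\vartheta|$. Test the hypothesis that $\theta$ is constant against $\inf_\vartheta\|\theta-\vartheta\|_{L^2}\ge r_N$. The minimax sum of the error probabilities tends to $0$ if $r_NN^{2\alpha/(4\alpha+1)}\to\infty$, and to $1$ if $r_NN^{2\alpha/(4\alpha+1)}\to0$.*

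**4. A Gaussian coupling.** In this section time is cyclic, $t\in\mathbb Z_n$, and $|k|$ is the cyclic distance from $k$ to $0$. Let $A$ be the circulant operator with eigenvalue $(1+|k|)/n$ at frequency $k$, acting on each coordinate of $h\in(\mathbb R^d)^n$. Put $\|h\|_A^2=\langle h,Ah\rangle$.

THEOREM 3. *Let $n\ge4m$ and $\xi_t=G(Z_{t-m+1},\dots,Z_t)\in\mathbb R^d$, where the $Z_t$, $t\in\mathbb Z_n$, are independent and identically distributed. Suppose that $\mathbb E\xi_t=0$, $\mathbb E\xi_s\xi_t^T=\mathbf 1_{\{s=t\}}I_d$ and $|\xi_t|\le b$. For every $r\ge2$ there is a coupling of $\xi$ with a standard Gaussian vector $\gamma$ such that, for all $h$,*
$$\|\langle h,\xi-\gamma\rangle\|_r\le C_d\,r\,m^2b^3(\log n)^{3/2}\|h\|_A.$$

Transport along an Ornstein–Uhlenbeck flow goes back to Otto and Villani [20]. It was combined with Stein's method by Bonis [2] and by Fang and Koike [10]. Here each frequency is given its own speed.

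PROOF. The kernel of $A^{-1}$ is $\Gamma(t)=\sum_kw_ke^{2\pi ikt/n}$ with $w_k=1/(1+|k|)$, and $\Gamma_0:=\Gamma(0)\le C\log n$. The triangle inequality gives $w_jw_{k-j}\le w_k(w_j+w_{k-j})$, so $w*w\le2\Gamma_0w$. Hence the entrywise powers of $\Gamma$ satisfy, in the positive semidefinite order,
$$\Gamma^{\circ k}\preceq(2\Gamma_0)^{k-1}\Gamma.\tag{5}$$

Take $\gamma$ independent of $Z$ for now, and define
$$\xi(\tau)=e^{-\tau A}\xi+(1-e^{-2\tau A})^{1/2}\gamma,\qquad V_\tau(x)=\mathbb E\{\partial_\tau\xi(\tau)\mid\xi(\tau)=x\}.$$
The field $V_\tau(x)$ is linear in $x$ and in $\mathbb E\{\xi\mid\xi(\tau)=x\}$. The gradient of the latter is a conditional covariance of the bounded vector $\xi$ times a fixed matrix. So $V_\tau$ is globally Lipschitz, locally uniformly in $\tau>0$. The laws of $\xi(\tau)$ solve the continuity equation with velocity $V_\tau$, and are therefore transported by its flow. This flow couples $\xi(\tau_0)$ and $\xi(\tau_1)$ so that the $L^r$ norm of their difference, tested against any $h$, is at most
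$$\int_{\tau_0}^{\tau_1}\|\langle h,V_\tau(\xi(\tau))\rangle\|_r\,d\tau.\tag{6}$$
We choose $\tau_0=4rm^2b^2\Gamma_0$ and $\tau_1=n^2\tau_0$.

Fix $\tau\ge\tau_0$ and put
$$B=(e^{2\tau A}-1)^{-1/2},\qquad\zeta=B\gamma,\qquad g=Ae^{-\tau A}h,\qquad\epsilon=2mb(r\Gamma_0/\tau)^{1/2}\le1.$$
Then $\langle h,\partial_\tau\xi(\tau)\rangle=\langle g,\zeta-\xi\rangle$, and
$$B^2\preceq\frac{\Gamma}{2\tau},\qquad|g|^2\le\frac{\|h\|_A^2}\tau,\qquad\langle g,\Gamma g\rangle\le\|h\|_A^2.\tag{7}$$

Let $\xi^{(t)}$ equal $\xi$ on $\{j:|j-t|<m\}$ and zero elsewhere. Since $\xi-\xi^{(t)}$ is independent of $\xi_t$,
$$\mathbb E\{\xi_t\,F(\xi(\tau)-e^{-\tau A}\xi^{(t)})\}=0$$
for bounded $F$. The subtraction shifts $\gamma$ by $-B\xi^{(t)}$. By the Cameron–Martin formula, $\mathbb E\{\xi_tE_t\mid\xi(\tau)\}=0$, where
$$E_t=\exp\{-\langle\xi^{(t)},\zeta\rangle-\tfrac12|B\xi^{(t)}|^2\}.$$
Consequently
$$\langle h,V_\tau(\xi(\tau))\rangle=\mathbb E\{S\mid\xi(\tau)\},\qquad S=\langle g,\zeta\rangle+\sum_tg_t^T\xi_t(E_t-1).$$
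Let $\mathbb E_Z$ denote integration over $Z$ only. We bound $S-\mathbb E_ZS$ and $\mathbb E_ZS$ separately.

By (7), each coordinate of $\zeta$ has variance at most $\Gamma_0/(2\tau)$. Thus $|B\xi^{(t)}|\le\epsilon$, and $b\sum_{|j-t|<m}|\zeta_j|$ has sub-Gaussian norm at most $C\epsilon/\sqrt r$. It follows that $\|\sup_Z|E_t-1|\|_r\le C\epsilon$. Each summand of $S$ involves at most $3m$ consecutive innovations. Lemma A.1(ii), applied conditionally on $\gamma$, and Minkowski's inequality give
$$\|S-\mathbb E_ZS\|_r\le C\sqrt r\,mb\,\epsilon|g|\le Crm^2b^2\Gamma_0^{1/2}\|h\|_A/\tau.$$

Next expand $E_t$ in Wick powers of $\langle\xi^{(t)},\zeta\rangle$. Because $\xi$ has identity covariance, the first-order term cancels $\langle g,\zeta\rangle$ under $\mathbb E_Z$. By stationarity, $\mathbb E_ZS=\sum_{k\ge2}(-1)^kS_k/k!$, where
$$S_k=\mathbb E_Z\sum_{|j_1|,\dots,|j_k|<m}\ \sum_t(g_t^T\xi_0)\ {:}\prod_{i=1}^k\xi_{j_i}^T\zeta_{t+j_i}{:}\,.$$
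Let $\varrho$ be the kernel of $B^2$. For fixed $Z$ and $j_1,\dots,j_k$, the sum over $t$ has variance at most
$$k!\,b^{2k}\sum_{s,t}(g_s^T\xi_0)(g_t^T\xi_0)\,\varrho(s-t)^k\le k!\,b^{2k+2}(\Gamma_0/\tau)^k\,\Gamma_0^{-1}\|h\|_A^2,$$
by (5), (7) and the Schur product theorem. Since $S_k$ lies in the $k$th Wiener chaos, hypercontractivity gives $\|S_k\|_r\le r^{k/2}\|S_k\|_2$. Therefore
$$\|\mathbb E_ZS\|_r\le b\,\Gamma_0^{-1/2}\|h\|_A\sum_{k\ge2}\frac{\epsilon^k}{\sqrt{k!}}\le Crm^2b^3\Gamma_0^{1/2}\|h\|_A/\tau.$$
As $b\ge1$, the integral (6) is at most $Crm^2b^3(\log n)^{3/2}\|h\|_A$.

It remains to treat the two ends. Each of $\langle h,\xi-\xi(\tau_0)\rangle$ and $\langle h,\xi(\tau_1)-\gamma\rangle$ has the form $\langle h',\xi\rangle+\langle h'',\gamma\rangle$. In the first case $|h'|,|h''|\le\sqrt{2\tau_0}\|h\|_A$. In the second case $|h'|,|h''|\le e^{-n}\sqrt n\|h\|_A$, because $A\succeq1/n$. By Lemma A.1(ii), both $L^r$ norms are at most $Crm^2b^2\Gamma_0^{1/2}\|h\|_A$. Gluing the three couplings, none of which depends on $h$, completes the proof. $\square$

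LEMMA 1. *If $|h_t|\le1$ and $|h_t-h_s|^2\le(t-s)/n$ for $1\le s<t\le n$, then $\|h\|_A^2\le C\log n$.*

PROOF. With $\hat h(k)=\sum_th_te^{-2\pi ikt/n}$, we have $\|h\|_A^2=n^{-2}\sum_k(1+|k|)|\hat h(k)|^2$. For $j\le n/2$, separating the $j$ terms that wrap around gives
$$\frac4n\sum_k|\hat h(k)|^2\sin^2(\pi kj/n)=\sum_t|h_{t+j}-h_t|^2\le5j.$$
So the frequencies with $n/(4j)<|k|\le n/(2j)$ contribute at most $5/2$ to $\|h\|_A^2$. Sum over $j=1,2,4,\dots$, and note that $k=0$ contributes at most $1$. $\square$

**5. Proof of the equivalence.** We couple likelihood ratios on blocks and add squared Hellinger distances, following [12, 13, 19]. Here $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Let $L=\lfloor N^{2\beta/(2\beta+1)}\rfloor$. Since $1/2<\beta\le1$,
$$(n/N)^\beta\le Cn^{-1/2}\ \text{ for }n\le2L,\qquad N^{-\beta}\le1/L,\qquad L^{3/2}\le N.\tag{8}$$

A *block* is an integer interval $(s,s+n]\subset(0,N]$ with $\sqrt L\le n\le2L$. Its $X$-data are $X_{s+1},\dots,X_{s+n}$, and its $Y$-data are the increments of $Y$ on $[s/N,(s+n)/N]$. Given $\vartheta\in\Theta$, let $\Lambda$ be the likelihood ratio of $\theta$ to $\vartheta$ for the $X$-data, conditionally on $x=(X_1,\dots,X_s)$. Let $\Lambda'$ be the ratio for the $Y$-data. Put
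$$h_t=\theta(t/N)-\vartheta,\qquad\delta_t=\eta_t(\theta)-\eta_t(\vartheta).$$

LEMMA 2. *If $|h_t|\le a$ on the block, where $1/L\le a\le n^{-1/2}\log^3N$, then $\log\Lambda\prec a\sqrt n$ under $P_\theta$.*

PROOF. Proposition 1(ii) gives $\delta_t\prec a$. Under $P_\theta$,
$$\log\Lambda=\sum_t\{\ell(Z_t,0)-\ell(Z_t,-\delta_t)\}=\sum_t\delta_t\psi(Z_t)+O_\prec(na^2).$$
Now apply Lemma A.1(i). $\square$

Call $\vartheta$ *admissible* for the block if $|\theta(s/N)-\vartheta|\le n^{-1/2}\log^2N$.

PROPOSITION 2. *For every block, $\vartheta\in\Theta$ and past $x$, there is a coupling $\Pi_{\vartheta,x}$ of the $X$-data under $P_\vartheta(\cdot\mid x)$ and the $Y$-data under $Q_\vartheta$, not depending on $\theta$, with the following property. If $\vartheta$ is admissible, then*
$$H^2(\Lambda\Pi_{\vartheta,x},\Lambda'\Pi_{\vartheta,x})\le2\epsilon_n^2,\qquad\epsilon_n=n^{-1/2}\log^CN,\tag{9}$$
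*for all $x$ outside a set of $P_\theta$-probability at most $4N\exp(-\log^2N)$.*

PROOF. By (8) and admissibility, on the block
$$|h_t|\le Cn^{-1/2}\log^2N,\qquad|h_t-h_{t'}|\le Cn^{-1/2}(|t-t'|/n)^{1/2}.\tag{10}$$
Lemma 2 gives $\log\Lambda\prec1$ under $P_\theta$, and $\log\Lambda'\prec1$ under $Q_\theta$ because it is Gaussian. Fix $C_1\ge2$ such that $T=\log^{C_1}N$ satisfies
$$P_\theta(\log\Lambda>T)+Q_\theta(\log\Lambda'>T)\le\exp(-\log^2N),\tag{11}$$
and put $c=C_1+1$.

*Expansions.* Work under $P_{\theta,s,\vartheta}$, with $D_t=D_t(\vartheta)$, $\Sigma=\Sigma(\vartheta)$ and $\xi_t=\psi(Z_t)D_t$. Proposition 1(ii) gives $\delta_t=D_t^Th_t+O_\prec(1/n)$. By Taylor's formula,
$$\log\Lambda=\sum_t\big\{\delta_t\psi-\tfrac12\delta_t^2\psi^2+\tfrac12\delta_t^2(\psi_2+\psi^2)\big\}(Z_t)+O_\prec(n^{-1/2}).$$
Apply Lemma A.1(i) to the third term and to $\sum(\delta_t-D_t^Th_t)\psi(Z_t)$. We obtain
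$$\log\Lambda=\sum_th_t^T\xi_t-\frac12\sum_t(h_t^T\xi_t)^2+O_\prec(n^{-1/2}).\tag{12}$$

Under $Q_\vartheta$ the vectors
$$\gamma_t=\sqrt N\,\Sigma^{-1/2}\nabla\Phi(\vartheta)^T\{W(t/N)-W((t-1)/N)\}$$
are independent standard Gaussian, by (3). For $u\in((t-1)/N,t/N]$ we have $\Phi(\theta(u))-\Phi(\vartheta)=\nabla\Phi(\vartheta)h_t+O(n^{-1}\log^4N)$. Girsanov's formula therefore gives
$$\log\Lambda'=\sum_th_t^T\Sigma^{1/2}\gamma_t-\frac12\sum_th_t^T\Sigma h_t+O_\prec(n^{-1/2}).\tag{13}$$

*Finite windows.* Let $m=\lceil\log^{c+2}N\rceil$. Under $P_\vartheta$, the vector $D_m(\vartheta)$ is a function of $Z_1,\dots,Z_{m-1}$. Let $D_t^{[m]}$ be this function evaluated at $Z_{t-m+1},\dots,Z_{t-1}$, with indices read cyclically within the block. For $t\ge s+m$ no wrapping occurs. Two applications of Proposition 1(iii) then give
$$\|D_t^{[m]}-\tilde D_t\|_2+\|D_t-\tilde D_t\|_2\le C\rho^m.$$

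Replace $\psi(Z_t)$ and $D_t^{[m]}$ by zero when they exceed $\log^{C_2}N$ in norm, and recentre the first. Call their product $\bar\xi_t$ and its covariance $\bar\Sigma$. For large $C_2$, Proposition 1(ii) and the Cauchy–Schwarz inequality give $|\bar\Sigma-\Sigma|\le N^{-2}$. Put $\xi_t^*=\bar\Sigma^{-1/2}\bar\xi_t$. By Markov's inequality, outside an event of probability $\exp(-\log^{c+1}N)$,
$$|\xi_t-\Sigma^{1/2}\xi_t^*|\le1/N\qquad\text{for }s+m\le t\le s+n.\tag{14}$$

For $t\ne t'$, one of $Z_t$ and $Z_{t'}$ lies outside the window of the other index. Integrating it first shows that $\xi_t^*$ and $\xi_{t'}^*$ are uncorrelated. So Theorem 3 applies to $\xi^*$, with $b$ a power of $\log N$. Use it with $r=\log^{c+1}N$ to couple the innovations of the block with $\gamma$, independently of the past. Then complete $\gamma$ to a Brownian motion by its conditional law. This defines $\Pi_{\vartheta,x}$, without reference to $\theta$.

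*Comparison.* By (10), Lemma 1 and Theorem 3,
$$\Big\|\sum_th_t^T\Sigma^{1/2}(\xi_t^*-\gamma_t)\Big\|_r\le n^{-1/2}\log^CN.$$
By Lemma A.1(ii), the same bound holds for $\sum_t\{(h_t^T\Sigma^{1/2}\xi_t^*)^2-h_t^T\Sigma h_t\}$. The first $m$ terms of the sums in (12), with either $\xi_t$ or $\Sigma^{1/2}\xi_t^*$, are $O_\prec(n^{-1/2})$. Combining these facts with (12)–(14) and Markov's inequality, we find a $C$ for which the event
$$\Omega_0=\{|\log\Lambda-\log\Lambda'|>\epsilon_n\}$$
has probability at most $\exp(-\log^cN)$ when $x$ is drawn from $P_\theta$ and the block from $\Pi_{\vartheta,x}$.

The left side of (9) is at most $\epsilon_n^2+\int_{\Omega_0}(\Lambda+\Lambda')\,d\Pi_{\vartheta,x}$. By (11), the expectation of this integral over $x$ is at most
$$2e^T\exp(-\log^cN)+\exp(-\log^2N)\le4\exp(-\log^2N).$$
Since $\epsilon_n^2\ge1/N$, Markov's inequality finishes the proof. $\square$

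PROOF OF THEOREM 1. Let $t_0=\lceil\sqrt L\rceil$ and $t_k=t_{k-1}+\min(t_{k-1},L)$, and move the last such point not exceeding $N$ to $N$. The intervals $(t_{k-1},t_k]$ are blocks, with lengths $n_k\le2\min(t_{k-1},L)$. By (8),
$$\sum_k\frac1{n_k}\le\frac2{\sqrt L}+\frac N{L^2}\le\frac{3N}{L^2}.\tag{15}$$
Note that $\sqrt N/L$ has the order $N^{-(2\beta-1)/(4\beta+2)}$.

Let $\Theta_N\subset\Theta$ be a $1/N$-net with $O(N^d)$ points. Take the average slope of $Y$ over the $\min(t_{k-1},L)$ time steps preceding block $k$. Let $\hat\vartheta_k$ be the point of $\Theta_N$ whose image under $\Phi$ is nearest to it. By (8), Gaussian tail bounds and the bi-Lipschitz property, all the $\hat\vartheta_k$ are admissible with $Q_\theta$-probability at least $1-1/N$.

*Joining the blocks.* Let $\mathcal E^0$ and $\mathcal G^0$ be the parts of the two experiments up to time $t_0$. We define two laws $\tilde P_\theta$ and $\tilde Q_\theta$ for the pair $(X,Y)$. Under both, the initial parts are drawn independently from $\mathcal E^0$ and $\mathcal G^0$. Given the history, block $k$ is drawn from $\Lambda\Pi_{\hat\vartheta_k,x}$ under $\tilde P_\theta$, and from $\Lambda'\Pi_{\hat\vartheta_k,x}$ under $\tilde Q_\theta$. Both ratios are taken at $\vartheta=\hat\vartheta_k$.

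Under $\tilde P_\theta$ the process $X$ has law $P_\theta$. The $Y$-data after $t_0$ are generated by conditional laws of the couplings, which are free of $\theta$. Hence $\{\tilde P_\theta\}$ is exactly equivalent to $\mathcal E_N\otimes\mathcal G^0$. Likewise, $Y$ has law $Q_\theta$ under $\tilde Q_\theta$, and $\{\tilde Q_\theta\}$ is exactly equivalent to $\mathcal E^0\otimes\mathcal G_N$.

Stop just before the first block at which one of the following occurs:

(a) $\hat\vartheta_k$ is not admissible;

(b) (9) fails for some admissible point of $\Theta_N$.

The two stopped laws have Hellinger affinity at least $\prod(1-\epsilon_{n_k}^2)$, by successive conditioning. So their total variation distance is at most $\epsilon=(2\sum\epsilon_{n_k}^2)^{1/2}$. Stopping through (a) has $\tilde Q_\theta$-probability at most $1/N$. Stopping through (b) has $\tilde P_\theta$-probability at most $1/N$, by Proposition 2 and a union bound. Both events are determined by the stopped history, so each has probability at most $\epsilon+1/N$ under both laws. With (15),
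$$\Delta(\mathcal E_N\otimes\mathcal G^0,\ \mathcal E^0\otimes\mathcal G_N)\le3\epsilon+\frac2N\le\frac{\sqrt N}L\log^CN.\tag{16}$$

*Removing the initial parts.* Let $\check\vartheta$ be the estimator of Proposition 1(iv) with $n=L$. Use the block $(0,L]$ and $\vartheta=\theta(0)$. For any event $\Omega_1$ determined by this block,
$$P_\theta(\Omega_1)\le e^TP_{\theta(0)}(\Omega_1)+\exp(-\log^2N),$$
by (11). Hence $|\check\vartheta-\theta(0)|\le L^{-1/2}\log^CN$ with $P_\theta$-probability at least $1-1/N$. Simulating $\mathcal G^0$ with the constant drift $\Phi(\check\vartheta)$ then costs at most $(t_0/L)^{1/2}\log^CN$ in total variation. This bounds $\Delta(\mathcal E_N,\mathcal E_N\otimes\mathcal G^0)$.

Conversely, the average slope of $Y$ on $[0,L/N]$ gives a point $\vartheta\in\Theta$ within $L^{-1/2}\log^2N$ of $\theta(0)$, with $Q_\theta$-probability at least $1-1/N$. Simulate $\mathcal E^0$ from $P_\vartheta$. For the block $(0,t_0]$, Lemma 2 bounds the total variation error $\mathbb E_\theta(1-1/\Lambda)_+$ by $(t_0/L)^{1/2}\log^CN$. This bounds $\Delta(\mathcal G_N,\mathcal E^0\otimes\mathcal G_N)$.

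Finally, $(t_0/L)^{1/2}\le2L^{-1/4}\le2\sqrt N/L$ by (8). The theorem follows from (16). $\square$

**6. Concluding remarks.** Above smoothness $1/2$, every bounded-loss decision problem for the tvGARCH model reduces to the same problem in white noise. The dependence and the heavy tails of the observations enter only through the metric $\Sigma$. The obstruction in Theorem 2 is the skewness of the score.

The results have limits. The innovation density is taken as known, whereas the quasi-likelihood theory of [8] does not require this. Only the lower bounds in Corollaries 1 and 2 carry over automatically to an unknown density. We have not treated vanishing coefficients or infinitely many unknown curves. The kernels in Theorem 1 involve the flow of Section 4, so they establish what is attainable without giving a practical algorithm.

## APPENDIX

**A.1. Concentration inequalities.**

LEMMA A.1. (i) *Let $w_t\prec a$ be predictable. Let $e(Z_t)$ be centred, with $\mathbb E\exp|e(Z_0)|^\kappa<\infty$ for some $\kappa>0$. Then $\sum w_te(Z_t)\prec a\sqrt n$, where the sum is over any $n\le N$ consecutive indices.*

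(ii) *Let each $V_t$ depend on at most $m$ members of an independent family, and let each member enter at most $m$ of the $V_t$. If $|V_t|\le c_t$, then for $r\ge2$*
$$\Big\|\sum(V_t-\mathbb EV_t)\Big\|_r\le C\sqrt r\,m\Big(\sum c_t^2\Big)^{1/2}.$$

PROOF. For (i), replace $w_t$ by zero when $|w_t|>a\log^CN$. Burkholder's inequality bounds the $L^r$ norm of the resulting sum by $Cr^{1+1/\kappa}a\sqrt n\log^CN$. Apply Markov's inequality with $r=\log^{c+1}N$. Part (ii) follows from McDiarmid's inequality, because the squared bounded differences add up to at most $4m^2\sum c_t^2$. $\square$

**A.2. The volatility recursion.** We prove Proposition 1. The following elementary fact is used repeatedly. If $0\le u_k\le U\rho^k$ and $u=\sum_ku_k$ is bounded away from zero, then
$$\sum_kk^ju_k\le C_j\,u\log^j(2+U).\tag{A.1}$$
It follows by splitting the sum at $k=C\log(2+U)$.

Let $\mathcal K$ be the convex hull of $\Theta$. Every $\vartheta\in\mathcal U$ has $\sum b_j<1$, since replacing $Z_t$ by zero cannot raise the Lyapunov exponent. So $\sum b_j$ is bounded away from one on $\mathcal K$. Iterating (2) writes $v_t(\theta)=\sum_kv_{t,k}(\theta)$, where $v_{t,k}$ collects the monomials with $k$ coefficient factors. Each has $k-1$ factors $b_j$ and reaches back at most $k(p+q)$ steps. Thus, for every curve in $\mathcal K$,
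$$v_{t,k}(\theta)\le U_t\rho^k,\qquad U_t=C\Big(1+\sum_{i\ge1}\rho^iX_{t-i}^2\Big).\tag{A.2}$$

*Stability.* Use the $\ell^1$ operator norm. For $\vartheta\in\mathcal U$ there is a $k$ with $\mathbb E\log\|\mathbf A_k\cdots\mathbf A_1\|<0$, and hence $\mathbb E\|\mathbf A_k\cdots\mathbf A_1\|^\kappa<1$ for small $\kappa$ (cf. [1]). This inequality and coprimality persist near $\vartheta$, so $\mathcal U$ is open.

Cover $\Theta$ by finitely many open sets, each dominated coordinatewise by a point of $\mathcal U$. Choose $k$ and $\kappa\le1$ common to these points. For large $N$, any $k$ consecutive values $\theta(t/N)$ lie in one of the sets. By independence,
$$\mathbb E\|\mathbf A_t\cdots\mathbf A_{s+1}\|^\kappa\le C\rho^{t-s}$$
along every curve in $\mathcal H$. Therefore $\mathbb E|X_t|^{2\kappa}\le C$ under $P_\theta$, and the same holds for $\tilde X_t$.

Under $P_{\theta,s,\vartheta}$, the state at time $s$ formed with $v(\vartheta)$ has a bounded $\kappa$th moment, by (A.2). After time $s$ it follows the same recursion as the stationary state. Hence
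$$\mathbb E|X_t^2-\tilde X_t(\vartheta)^2|^\kappa\le C\rho^{(t-s)_+},\qquad\mathbb EU_t^\kappa\le C.\tag{A.3}$$
In particular, $\log(2+U_t)$ has exponential tails.

*Part (ii).* Differentiating a monomial of degree $k$ a total of $j$ times multiplies it by at most $C_jk^j$. So (A.1) and (A.2) give
$$\sup_{\vartheta'\in\mathcal K}|\nabla^j\eta_t(\vartheta')|\le C_j\log^j(2+U_t),\qquad j\ge1.\tag{A.4}$$
Corresponding monomials of degree $k$ in $v=v_t(\theta)$ and $v'=v_t(\theta(t/N))$ have a log-ratio of size at most $Ck(k/N)^\beta$. Using $|x-y|\le(x+y)|\log(x/y)|$ and (A.1), we get
$$|v-v'|\le CN^{-\beta}(v+v')\log^2(2+U_t).$$
Thus $\eta_t(\theta)-\eta_t(\theta(t/N))\prec N^{-\beta}$. Taylor's formula and (A.4) complete the proof of (ii).

*Part (iii).* Uniformly in $\vartheta'\in\mathcal K$, the function $v_t(\vartheta')$ and its gradient differ from their stationary versions by at most
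$$C\rho^t+C\sum_{i\ge1}\rho^i|X_{t-i}^2-\tilde X_{t-i}^2|.$$
By (A.3), this has $\kappa$th moment at most $C\rho^{t-s}$. The volatilities are bounded below, and both logarithmic gradients have bounded moments of all orders, by (A.4) and its stationary analogue. Hölder's inequality now gives
$$\sup_{\vartheta'\in\mathcal K}\|\nabla\eta_t(\vartheta')-\nabla_{\vartheta'}\tilde\eta_t(\vartheta',\vartheta)\|_2\le C\rho^{t-s},\tag{A.5}$$
which contains (iii).

*Part (i).* As with the Volterra expansions of [8], iteration shows that $\tilde v_0(\vartheta',\vartheta)$ is a power series in $(\vartheta',\vartheta)$ with nonnegative random coefficients. Fix a point of $\mathcal U^2$ and a slightly larger multiple of it in $\mathcal U^2$. The value $U$ of the series at the latter has a finite moment of some positive order. Near the fixed point, the homogeneous part of degree $k$ is at most $U\rho^k$. By (A.1), $\tilde\eta_0$ and all its derivatives are locally uniformly bounded by powers of $\log(2+U)$. Dominated convergence shows that $\Sigma$ is smooth, and that so is
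$$\mathcal D(\vartheta',\vartheta)=\mathbb E\{\tilde\eta_0(\vartheta',\vartheta)-\tilde\eta_0(\vartheta,\vartheta)\}^2.$$

We now use the identifiability argument of [1]. An almost sure relation $c_0+\sum_{i\ge1}c_i\tilde X_{-i}^2=0$ forces every $c_i$ to vanish, since otherwise some $Z_{-i}^2$ would be a function of earlier innovations. The lag coefficients of $\tilde v_0$ have generating function $\mathcal A/\mathcal B$, and its constant term is $a_0/\mathcal B(1)$, both evaluated at $\vartheta'$. So coprimality gives $\mathcal D>0$ off the diagonal.

If $h^T\tilde D_0=0$ almost surely, then the derivatives in direction $h$ satisfy $\dot{\mathcal A}\mathcal B=\mathcal A\dot{\mathcal B}$. Thus $\mathcal B$ divides $\dot{\mathcal B}$, which has degree at most $q$ and vanishes at zero. It follows that $\dot{\mathcal B}=0$, then $\dot{\mathcal A}=0$, and finally $h=0$. This proves (i). By compactness, $\mathcal D(\vartheta',\vartheta)\asymp|\vartheta'-\vartheta|^2$ on $\Theta^2$.

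*Part (iv).* Let $\check\vartheta$ minimize $\sum_{t\le n}\{\log|X_t|-\mathbb E\log|Z_0|-\eta_t(\vartheta')\}^2$ over the net $\Theta_N$. Put $d_t=\eta_t(\vartheta')-\eta_t(\vartheta)$ and $\delta=|\vartheta'-\vartheta|$. Up to a term free of $\vartheta'$, the criterion is
$$\sum d_t^2-2\sum d_t(\log|Z_t|-\mathbb E\log|Z_0|).$$
By (A.4), $d_t\prec\delta$ and $\|d_t\|_4\le C\delta$. So the second sum is $O_\prec(\sqrt n\,\delta)$.

By (A.5), $d_t$ is within $C\delta\rho^t$ of its stationary version in $L^2$. For $t\ge m=\lceil\log^{c+2}N\rceil$, replace $d_t$ by its version started at time $t-m$, truncated at $\delta\log^CN$. As in (14), this changes each term by at most $\delta/N$ outside an event of probability $\exp(-\log^{c+1}N)$. The new terms have second moment $\mathcal D+O(\delta^2/N)$. Lemma A.1(ii) gives $\sum d_t^2=n\mathcal D+O_\prec(\sqrt n\,\delta^2)$.

The criterion is therefore $n\mathcal D+O_\prec(\sqrt n\,\delta)$, simultaneously over the net. Comparing the minimizer with the net point nearest to $\vartheta$ proves (iv). $\square$

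**A.3. The lower bound.** Amplifying a small difference of Bayes risks over many independent coordinates is the method of Brown and Zhang [5] and of Ray and Schmidt-Hieber [21]. The latter found the exponent of Theorem 1 for Poisson processes. The new step is to find independent coordinates inside the GARCH model.

PROOF OF THEOREM 2. The classes $\mathcal H$ grow as $\beta$ decreases, so we may assume $\beta\ge1/2$. Let $L$ be as in Section 5 and $K=\lfloor N/L\rfloor$. Fix an interior point $\vartheta^0$ of $\Theta$ and a smooth nonzero $\phi\ge0$ supported in $(0,1/2)$. For $\omega\in\{0,1\}^K$ put
$$g(u)=L^{-1/2}\sum_{k=1}^K\omega_k\,\phi(Nu/L-k+1),$$
$$a_i(u)=e^{2g(u)}a_i^0,\qquad b_j(u)=e^{2g(u)-2g(u-j/N)}b_j^0.$$
If $\phi$ is small in $C^1$, these curves lie in $\mathcal H$.

Induction in (2) gives $v_t(\theta)=e^{2g(t/N)}v_t(\vartheta^0)$. Hence the residuals
$$X_t/v_t(\vartheta^0)^{1/2}=e^{g(t/N)}Z_t$$
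are independent, and they determine the data. On this subfamily $\mathcal E_N$ is thus a product of $K$ copies of one binary experiment, up to uninformative observations. Similarly, $\mathcal G_N'$ is a product of $K$ copies of a binary Gaussian shift.

*One coordinate.* Let $r(w)$ and $r'(w)$ be the Bayes risks in the two binary experiments for estimating $\omega_1$ with squared loss, when $\mathbb P(\omega_1=1)=w$. By symmetry of the Gaussian shift, $r'(w)=r'(1-w)$.

Let $\Lambda$ be the likelihood ratio of the first experiment, and put $x=w/(1-w)$ and $F(\tau)=\mathbb E_0\Lambda^{1/2+i\tau}$. We have
$$r(w)=(1-w)\,\mathbb E_0\frac{x\Lambda}{1+x\Lambda},\qquad\frac y{1+y}=\frac12\int\frac{y^{1/2+i\tau}}{\cosh\pi\tau}\,d\tau.$$
Therefore
$$r(w)-r(1-w)=-\sqrt{w(1-w)}\int\frac{\sin(\tau\log x)\,\operatorname{Im}F(\tau)}{\cosh\pi\tau}\,d\tau.\tag{A.6}$$

Now $F=\prod_{t\le L}F_{y_t}$, where $y_t=L^{-1/2}\phi(t/L)$ and
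$$F_y(\tau)=\int e^{i\tau\lambda}\,d\mu,\qquad\lambda=\ell(z,y)-\ell(z,0),\qquad d\mu=e^{\lambda/2}f\,dz.$$
Since $\int e^\lambda f=1$, we have $\int\cosh(\lambda/2)\,d\mu=1$ and $\int\sinh(\lambda/2)\,d\mu=0$. Thus
$$\operatorname{Re}F_y-1=\int\{\cos\tau\lambda-\cosh(\lambda/2)\}\,d\mu,\qquad\operatorname{Im}F_y=\int\{\sin\tau\lambda-2\tau\sinh(\lambda/2)\}\,d\mu.$$
Assumption 1(i) gives $\int|\lambda|^k\cosh(\lambda/2)\,d\mu=O(|y|^k)$ for every $k$. Taylor's formula yields $|\operatorname{Im}F_y|\le C(1+|\tau|^3)|y|^3$ and, for fixed $\tau$,
$$\operatorname{Re}F_y=1-\tfrac12(\tau^2+\tfrac14)Jy^2+o(y^2),\qquad\operatorname{Im}F_y=-\tfrac\tau6(\tau^2+\tfrac14)\,\mathbb E\psi^3\,y^3+o(y^3).$$
As $|F_y|\le1$, it follows that $\sqrt L\,|\operatorname{Im}F|\le\sqrt L\sum_t|\operatorname{Im}F_{y_t}|\le C(1+|\tau|^3)$. Moreover,
$$\sqrt L\,\operatorname{Im}F(\tau)\to-\frac\tau6\Big(\tau^2+\frac14\Big)\mathbb E\psi^3\int\phi^3\cdot\exp\Big\{-\frac12\Big(\tau^2+\frac14\Big)J\int\phi^2\Big\}.$$
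This limit divided by $\cosh\pi\tau$ is odd and nonzero, so its sine transform does not vanish identically. By (A.6) and dominated convergence, $|r(w)-r(1-w)|\ge2c_0L^{-1/2}$ for some fixed $w$ and $c_0>0$. At one of the priors $w$ and $1-w$, the two risks therefore differ by at least $c_0L^{-1/2}$. Call them $r_1<r_2$.

*All coordinates.* Give the $\omega_k$ this prior independently. For a decision $\hat\omega\in[0,1]^K$, consider the gain
$$G=e^{\sqrt Kr_1}\prod_k\{1-K^{-1/2}(\hat\omega_k-\omega_k)^2\}.$$
The $\omega_k$ are independent given the data. So the maximal expected gain in the experiment with risk $r_i$ is $e^{\sqrt Kr_1}(1-r_i/\sqrt K)^K$. The two maxima differ by at least $c_1\sqrt{K/L}$ for some $c_1>0$, since $K/L$ is bounded.

Let $l\ge2$ be an integer. Conditioning on the data and using $(1-z)^l\le1-lz+l^2z^2/2$ gives $\mathbb EG^l\le e^{l^2/2}$ for every procedure in either experiment. Transfer the optimal procedure from the better experiment to the worse. The joint law of $(\omega,\hat\omega)$ changes by at most $2\Delta$ in total variation. By Hölder's inequality,
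$$c_1\sqrt{K/L}\le C_l\,\Delta^{1-1/l}.$$
Since $\sqrt{K/L}\asymp N^{-(2\beta-1)/(4\beta+2)}$ and $l$ is arbitrary, both assertions follow. $\square$

**A.4. The statistical consequences.** Both classes of curves lie in a class $\mathcal H$ with $\beta>1/2$. By Theorem 1 it suffices to argue in model (1).

PROOF OF COROLLARY 1. We adapt the argument of [9, 17]. Put $\phi_e(u)=(e-R|u|^\beta)_+$, $\phi=\phi_{e_N}$ and $w=(e_N/R)^{1/\beta}$. Direct integration gives $N\int\phi^2\sim2\log(1/w)$.

Smooth $dY$ with the kernel $\phi/\int\phi$. Since $|\Phi(\vartheta)-\Phi(\vartheta')|\le d_F(\vartheta,\vartheta')$, the bias has norm at most $e_N-\int\phi^2/\int\phi$. The standard bound for Gaussian maxima, applied to a finite net of directions in $\mathbb R^{d'}$, bounds the noise uniformly on $I$ by
$$(1+o_P(1))\Big(\frac{2\log(1/w)\int\phi^2}{N}\Big)^{1/2}\Big/\int\phi=(1+o_P(1))\frac{\int\phi^2}{\int\phi}.$$
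The total error is at most $(1+o_P(1))e_N$. Now project onto the image under $\Phi$ of a compact neighbourhood of $\Theta$. The residual is normal to this smooth manifold, so projection multiplies the error by at most $1+o(1)$. At small scales $d_F$ agrees with Euclidean distance in the image up to the same factor. This proves the case $x>1$.

For $x<x'<1$, let $\chi$ be a unit-speed minimizing geodesic through an interior point $\chi(0)$ of $\Theta$. The curves $\chi(\sum_j\pm\phi_{x'e_N}(u-u_j))$, with points $u_j\in I$ spaced $6w$ apart, lie in $\mathcal H_F$. Under independent uniform signs they give independent binary Gaussian tests, whose number is of order $1/w$. Each has error probability at least
$$\mathbb P\{\mathcal N(0,1)>\sqrt N\|\phi_{x'e_N}\|_{L^2}\}=w^{(x')^{2+1/\beta}+o(1)},$$
which is of larger order than $w$. An estimator with error at most $xe_N$ identifies every sign. The probability of this tends to zero. $\square$

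PROOF OF COROLLARY 2. Ingster [15] (see also [22], for a textbook account) showed that $N^{-2\alpha/(4\alpha+1)}$ is the minimax $L^2$ separation rate for detecting a signal of Hölder smoothness $\alpha$ in white noise. The upper bound uses a chi-square statistic, and the lower bound uses bumps with random signs and height of order $r_N$.

The signals $\Phi\circ\theta$ lie in a fixed Hölder ball of order $\alpha$. Their distance from the constants is comparable to that of $\theta$, because $\Phi$ is bi-Lipschitz. The chi-square test on the coefficients orthogonal to constants gives the first assertion.

For the second, add Ingster's bumps, chosen with integral zero, to one coordinate of an interior point of $\Theta$. Linearizing $\Phi$ changes the laws by $O(\sqrt N\,r_N^2)=o(1)$ in total variation. What remains is Ingster's scalar problem. $\square$
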